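\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{Exact Gain and Delay Margins for Central Synergistic\\ Hybrid Feedback on $SO(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when central synergistic hybrid feedback on $SO(3)$ remains globally exponentially stabilizing after its switched term is filtered or delayed. We construct a smooth two-mode potential function with the following property: for every cascade of first-order filters, every delay and every gain, the closed loop is uniformly globally exponentially stable if and only if its linearization is exponentially stable. Every decay rate below that of the linearization then holds globally. For arbitrary exp-synergistic potential functions, we give explicit gain conditions that do not involve the initial state. For the six-mode controller of Berkane, Abdessameud and Tayebi, we find the exact threshold on the filter gain when the warping is small and the hysteresis is comparable to it, and show that this threshold fails for large warping. The results are applied to attitude tracking with a torque of any finite order of smoothness.
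\end{abstract}

\noindent\textit{Key words:} Attitude control; Hybrid feedback; Synergistic potential functions; Absolute stability; Time delay.

\section{Introduction}

The attitude of a spacecraft, an aerial robot or an underwater vehicle evolves on the Special Orthogonal group $SO(3)$. On this group, no continuous time-invariant feedback can make an equilibrium globally asymptotically stable \citep{Bhat}. Synergistic hybrid feedback removes the obstruction by switching, with hysteresis, between the gradients of several potential functions \citep{MT11,MT13}. It was shown in \citet{BT17} that two potential functions with a common minimum suffice, and a non-central family was used in \citet{Lee} to obtain exponential convergence.

The exp-synergism concept was introduced in \citet{BAT}, together with a central six-mode family that has this property. Since the gradient term $x_R(R,q)$ jumps with the mode $q$, that paper also proposed the continuous control
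\begin{equation}\label{BATcontrol}
\dot R=R[\omega]_\times,\qquad \dot\omega=-k_cx_{R,s}-k_\omega\omega,\qquad \dot x_{R,s}=-k_s\big(x_{R,s}-x_R(R,q)\big),
\end{equation}
with positive gains. Its Theorems~3 and~4 give exponential stability when $k_s$ exceeds some $\underline k_s$. The value of $\underline k_s$ produced by the proof grows without bound with the initial filter error, and also as the hysteresis gap decreases. The decay rate obtained there depends on the initial angular velocity.

Later results have similar limitations. Uniform exponential bounds are available for first-order error dynamics \citep{BAT16}. For the attitude dynamics, \citet{WT} prove global asymptotic and semi-global exponential stability, and smooth the torque with a filter and a modified switching rule. The recent scheme of \citet{TLWF} has continuous torques and is uniformly globally asymptotically stable for sufficiently large filter gains. Smoothing by backstepping is treated in \citet{MST}, and \citet{SB} study the chattering that a delay causes in a switched attitude controller. To the best of our knowledge, no necessary and sufficient gain condition is known for a filtered or delayed synergistic feedback. Such conditions do exist for scalar loops with a monotone slope-restricted nonlinearity: an integrator in series with lags and a delay satisfies a relaxed form of the Kalman conjecture \citep{Zhang}. That theory does not apply here, since the gradient is neither monotone nor continuous, and rotations do not commute.

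In this paper, we keep the switching mechanism of \citet{BAT} and look for the whole range of stabilizing gains. The contributions are the following.
\begin{itemize}
\item For every exp-synergistic potential function, we replace $\underline k_s$ by an explicit number that involves only an upper bound on the Hessian. The exponential estimate is uniform over all initial conditions, and holds at every rate below the linearized one (Theorem~\ref{thm:one}). We extend this to any number of filters and any delay, with one additional term in the condition (Theorem~\ref{thm:any}).
\item We construct a single two-mode potential function for which local and uniform global exponential stability are equivalent, whatever the filters, the delay and the gain (Theorem~\ref{thm:main}). Neither the range of gains, nor the supremum of the rates, nor the number of modes can be improved.
\item For the six-mode family of \citet{BAT}, with small warping and at least half the guaranteed gap, we prove that \eqref{BATcontrol} is uniformly globally exponentially stable exactly when
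\begin{equation}\label{RH}
k_s>\frac{k_c}{8k_\omega}-k_\omega .
\end{equation}
We show that this is false for large warping. We also show that, with a second filter or a delay, the global gain margin is of the order of the hysteresis gap when the gap is small (Theorem~\ref{thm:six}).
\item As an application, we obtain an attitude tracking scheme with a torque of any finite order of smoothness and with exact gain and delay margins.
\end{itemize}

\section{Preliminaries and Problem Formulation}

\subsection{Notations}
The Euclidean norm and the induced matrix norm are written $\|\cdot\|$. For functions on $\mathbb R$, we write $\|\cdot\|_p$ for the $L^p$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and $*$ for convolution. The imaginary unit is $\ii$, and $[v]_\times w=v\times w$ for $v,w\in\mathbb R^3$.

\subsection{Attitude representation}
The rotation of angle $\theta$ about a unit vector $u$ is $\mathcal R(\theta,u)=\exp(\theta[u]_\times)$. We represent $R\in SO(3)$ by a unit quaternion $Q=(\eta,\epsilon)\in\mathbb S^3$, defined up to sign, so that smooth even functions of $Q$ are smooth functions of $R$. Throughout,
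\[
z:=|R|_I^2:=\tfrac14\mathrm{tr}(I-R)=\|\epsilon\|^2=\tfrac14\|R-I\|^2,\qquad V(R):=1-\sqrt{1-z}=1-|\eta| .
\]
If $\dot R=R[\omega]_\times$, then
\begin{equation}\label{quat}
2\dot\eta=-\epsilon^\top\omega,\qquad 2\dot\epsilon=\eta\omega+\epsilon\times\omega,\qquad \omega=2(\eta\dot\epsilon-\dot\eta\epsilon-\epsilon\times\dot\epsilon).
\end{equation}

\subsection{Exp-synergistic potential functions on $SO(3)$}
Let $\mathcal Q$ be a finite set, let $\U:SO(3)\times\mathcal Q\to[0,\infty)$ be continuous and let $\delta>0$. Set
\[
\mu(R,q)=\U(R,q)-\min_{q'\in\mathcal Q}\U(R,q'),\qquad C=\{\mu\le\delta\},\qquad D=\{\mu\ge\delta\}.
\]
Where $\U$ is $\mathcal C^2$, define $x_R(R,q)\in\mathbb R^3$ and $X(R,q)\in\mathbb R^{3\times3}$ by requiring that, along $\dot R=R[\omega]_\times$,
\begin{equation}\label{xX}
\dot\U=2x_R^\top\omega,\qquad \dot x_R=X\omega .
\end{equation}
This $x_R$ is the gradient term of \citet{BAT}. Along $t\mapsto R\exp(t[v]_\times)$ one has $\ddot\U=2v^\top Xv$.

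\begin{definition}[\citealp{BAT}]
The function $\U$ is exp-synergistic with gap exceeding $\delta$ if it is $\mathcal C^2$ on a neighborhood of $C$ and, for some positive $\alpha_1,\dots,\alpha_4$,
\begin{equation}\label{expsyn}
\alpha_1|R|_I^2\le\U\le\alpha_2|R|_I^2\ \text{ on }SO(3)\times\mathcal Q,\qquad
\alpha_3|R|_I\le\|x_R\|\le\alpha_4|R|_I\ \text{ on }C.
\end{equation}
\end{definition}

The original definition asks only for $\mathcal C^1$, but the proofs of Theorems~2 and~3 in \citet{BAT} use a bounded matrix $X$, and the family constructed there is smooth near $C$. By \eqref{expsyn}, each $X(I,q)$ is half the Hessian at a nondegenerate minimum, and so is symmetric positive definite. Our conditions involve the constants
\[
h=\max_{q}\|X(I,q)\|,\qquad L_+=\max_C\max_{\|v\|=1}v^\top Xv,\qquad L=\max_C\|X\|,\qquad M=\max_C\|x_R\|,
\]
which satisfy $h\le L_+\le L$.

\subsection{Models and problem statement}
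Let $\U$ be exp-synergistic with gap exceeding $\delta$. The mode obeys the usual min-switch rule
\begin{equation}\label{switch}
\dot q=0\ \text{ for }(R,q)\in C,\qquad q^+\in\arg\min_{q'}\U(R,q')\ \text{ for }(R,q)\in D,
\end{equation}
in the sense of \citet{GST}. We take $q(t)$ right-continuous and write $x(t)=x_R(R(t),q(t))$ for $t\ge0$. Given an integer $n\ge0$, time constants $T_1,\dots,T_n>0$, a delay $d\ge0$ and a gain $\kappa>0$, consider
\begin{equation}\label{loop}
\dot R=R[\omega]_\times,\qquad \omega=-\kappa y_n,\qquad T_i\dot y_i=y_{i-1}-y_i\quad(1\le i\le n),\qquad y_0(t)=x(t-d).
\end{equation}
On $[-d,0)$, $x$ is an arbitrary bounded measurable function. For $d=0$, the cases $n=0,1,2$ are the three controllers of \citet{BAT}: the kinematic law $\omega=-k_cx_R$, the law $\dot\omega=-k_cx_R-k_\omega\omega$, and \eqref{BATcontrol}. In the last one, $T_1=1/k_s$, $T_2=1/k_\omega$ and $\kappa=k_c/k_\omega$.

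The function $\mu$ is uniformly continuous and vanishes after each jump. Hence there is $\ell_0>0$ such that
\begin{equation}\label{dwell}
\int\|\omega\|\,\mathrm dt\ge\ell_0\quad\text{between any two consecutive jumps.}
\end{equation}
Since $\|x(t)\|\le M$ for $t\ge0$, all signals are bounded, and maximal solutions exist for all $t\ge0$. We measure the state by
\[
\zeta(t)=|R(t)|_I+\sum_{i=1}^n\|y_i(t)\|+\sup_{[t-d,t)}\|x\|,
\]
where the last term is absent if $d=0$.

\begin{definition}
The loop \eqref{switch}--\eqref{loop} is uniformly globally exponentially stable (UGES) with rate $\lambda>0$ if there is a constant $K$ such that $\zeta(t)\le Ke^{-\lambda t}\zeta(0)$ for all solutions and all $t\ge0$.
\end{definition}

By \eqref{dwell}, the number of jumps of a UGES loop is bounded on bounded sets of initial conditions. UGES therefore implies estimates in hybrid time, with constants depending on the initial condition, of the kind obtained in \citet{BAT}.

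Let $p(s)=\prod_{i=1}^n(1+T_is)$. The characteristic roots of the linearizations at $\zeta=0$ are the zeros of $sp(s)e^{sd}+\kappa h'$, where $h'$ runs over the eigenvalues of the matrices $X(I,q)$. Let $-\lambda_0$ be their largest real part. If $d=0$ and $n\le1$, put $\kappa_\star=\infty$. Otherwise, define $\nu_0>0$ and $\kappa_\star$ by
\begin{equation}\label{kstar}
\varphi(\nu):=d\,\nu+\sum_{i=1}^n\arctan(T_i\nu),\qquad \varphi(\nu_0)=\frac\pi2,\qquad \kappa_\star=\nu_0|p(\ii\nu_0)| .
\end{equation}
Both $\varphi(\nu)$ and $\nu|p(\ii\nu)|$ increase with $\nu$, so the Nyquist criterion shows that $\lambda_0>0$ if and only if $\kappa h<\kappa_\star$. For \eqref{BATcontrol}, $\kappa_\star=k_\omega+k_s$. The problem is to decide on how much of this range the hybrid loop is UGES.

\section{Main results}

We first give stability conditions for generic exp-synergistic potential functions. We then construct potential functions for which these conditions cover the whole range $\kappa h<\kappa_\star$. Finally, we treat the six-mode family of \citet{BAT}.

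\subsection{Uniform Global Exponential Feedback Control on $SO(3)$}
In this subsection, $\U$ is any exp-synergistic potential function with gap exceeding $\delta$. The following lemma, proved in Appendix~\ref{app:lemma}, reduces the problem to an integral estimate.

\begin{lemma}\label{lem:red}
\emph{(i)} If the loop is UGES with rate $\lambda$, then $\lambda\le\lambda_0$. In particular, $\kappa h<\kappa_\star$.

\emph{(ii)} Suppose that $\kappa h<\kappa_\star$ and that, for each $B$, the integral $\int_0^\infty\|\omega\|^2$ is bounded over the solutions with $\zeta(0)\le B$. Then the loop is UGES with every rate $\lambda<\lambda_0$. If $d=0$, it suffices that the integral be finite for each solution.
\end{lemma}

The next two theorems are proved in Appendices~\ref{app:one} and~\ref{app:any}.

\begin{theorem}\label{thm:one}
Let $d=0$ and $n\le2$. If $\kappa L_+<\kappa_\star$, then the loop \eqref{switch}--\eqref{loop} is UGES with every rate $\lambda<\lambda_0$. This is no restriction when $n\le1$. For the controller \eqref{BATcontrol}, it reads
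\[
k_s>\frac{k_cL_+}{k_\omega}-k_\omega .
\]
\end{theorem}

In particular, if $k_\omega^2\ge k_cL_+$, then every filter gain $k_s>0$ is admissible.

\begin{theorem}\label{thm:any}
Let $n\ge0$ and $d\ge0$ be arbitrary. If
\begin{equation}\label{crit}
\kappa\,\max\Big\{L,\ \frac{24M^2}{\delta}\Big\}<\kappa_\star,
\end{equation}
then the loop \eqref{switch}--\eqref{loop} is UGES with every rate $\lambda<\lambda_0$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:one} uses the classical Lyapunov function for third-order equations \citep{Barbashin,Ezeilo}. The new point is that its cross term cannot increase at a switch, because of the direction in which a solution reaches $D$. Theorem~\ref{thm:any} follows Popov's method of integral estimates, as developed for pendulum-like systems \citep[see][]{LPS}. There we remove the jumps by interpolation and charge the error to the gap. Weighing the gap against the size of the jumps is familiar from backstepping \citep{MST}.
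\end{remark}

\subsection{Construction of Potential Functions with Exact Margins}
Fix $0<z_0<z_1<1$ and a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,z_0]$ and to $1$ on $[z_1,\infty)$. Put
\[
\beta(r)=1-r+\int_0^r\chi\ \ge 1-z_1,\qquad \Psi(r)=\frac12\int_0^r\beta^{-1/2}.
\]
Let $\mathcal Q=\{1,2\}$, $A=\mathrm{diag}(1,2,3)$ and $\mathbf 1=(1,1,1)^\top$. For $\sigma,\rho>0$, define
\begin{gather}
\Phi(R,q)=z+\sigma\chi(z)\big(\epsilon^\top A\epsilon+2(-1)^q\eta\,\mathbf 1^\top\epsilon\big),\label{Phi}\\
\U_\infty=\Psi\circ\Phi,\qquad \U_\rho=2\rho\Big(\sqrt{\rho^2+\U_\infty}-\rho\Big).\label{Urho}
\end{gather}
On the ball $z\le z_0$, which may be chosen as large as desired, $\U_\infty$ equals the function $V$ from which \citet{BAT} start. On that ball, with $\eta>0$, the function $\U_\rho$ gives the saturated feedback $x_R=\epsilon/(4\sqrt{1+V/\rho^2})$. The following proposition is proved in Appendix~\ref{app:prop}.

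\begin{proposition}\label{prop}
For every sufficiently small $\sigma>0$, there are $\delta_0>0$ and $\rho_0\in(0,1]$ with the following properties.

\emph{(i)} If $\rho\in(0,\infty]$ and $0<\delta\le\delta_0\min\{1,\rho\}$, then $\U_\rho$ is smooth and exp-synergistic with gap exceeding $\delta$, and $h=L_+=1/8$.

\emph{(ii)} If $\rho\le\rho_0$ and $\delta=\delta_0\rho$, then also $L=1/8$ and $24M^2/\delta\le1/8$.
\end{proposition}

Lemma~\ref{lem:red}(i), Theorems~\ref{thm:one}--\ref{thm:any} and Proposition~\ref{prop} together give our main result.

\begin{theorem}\label{thm:main}
Fix $\U=\U_\rho$ and $\delta$ as in Proposition~\ref{prop}(ii). For all $n\ge0$, $T_1,\dots,T_n>0$, $d\ge0$ and $\kappa>0$, the following are equivalent:
\begin{enumerate}
\item the hybrid loop \eqref{switch}--\eqref{loop} is UGES;
\item its linearization is exponentially stable;
\item $\kappa<8\kappa_\star$.
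\end{enumerate}
In that case, the loop is UGES with every rate below $\lambda_0$ and with no rate above $\lambda_0$. If $d=0$ and $n\le2$, the same holds for all $\rho$ and $\delta$ in Proposition~\ref{prop}(i). In particular, the controller \eqref{BATcontrol} is then UGES if and only if \eqref{RH} holds.
\end{theorem}

\begin{remark}
The potential function and the gap are chosen once, before the filters, the delay and the gain. One mode is never enough, since $C$ would then contain a maximum point of $\U$, contrary to \eqref{expsyn}. As in \citet{BT17}, the two modes use a weight matrix with distinct eigenvalues and a direction orthogonal to none of its eigenvectors. What is new in \eqref{Phi}--\eqref{Urho} is that the global bounds are attained at the identity.
\end{remark}

\subsection{Margins of the Six-Mode Family}
Let $u_1,u_2,u_3$ be orthonormal, $u_{j+3}=-u_j$ and $0<k<1/\sqrt2$. The family of \citet{BAT} is $\U=V\circ\Gamma$, with $\Gamma(R,q)=R\,\mathcal R(2\arcsin(kz),u_q)$. That is,
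\begin{equation}\label{six}
\U(R,q)=1-|\eta_q|,\qquad \eta_q=\eta\sqrt{1-k^2z^2}-kz\,\epsilon^\top u_q,\qquad q\in\{1,\dots,6\}.
\end{equation}
By Proposition~1 of that paper,\footnote{The 2015 preprint prints the inequality between $\delta$ and $\bar\delta$ in the reverse direction. Its proof shows that $\mu\ge\bar\delta$ wherever $\eta_q=0$, which gives the statement used here.} it is exp-synergistic with gap exceeding $\delta$ whenever
\[
0<\delta<\bar\delta:=\frac{(\sqrt{1+4k^2}-1)^{3/2}}{2\sqrt6\,k^2}.
\]
Here $h=1/8$ again, so the linearization of \eqref{BATcontrol} is exponentially stable exactly under \eqref{RH}. However, the cubic term in \eqref{six} makes $L_+>h$, and Theorem~\ref{thm:one} alone does not give the exact threshold. The following result is proved in Appendix~\ref{app:six}.

\begin{theorem}\label{thm:six}
Let $\U$ be given by \eqref{six}, let $0<\delta<\bar\delta$ and put $\bar k=k/\sqrt{1-k^2}$.

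\emph{(a)} The controller \eqref{BATcontrol} is UGES if $k_s>(1+6\bar k)k_c/(8k_\omega)-k_\omega$, and only if \eqref{RH} holds.

\emph{(b)} There is an absolute constant $k_0>0$ such that, for $k\le k_0$ and $\delta\ge\bar\delta/2$, the controller \eqref{BATcontrol} is UGES if and only if \eqref{RH} holds.

\emph{(c)} If $k>1/2$, there are gains satisfying \eqref{RH} for which \eqref{BATcontrol} has a nonconstant periodic solution.

\emph{(d)} Fix $k$, $n$, $T_1,\dots,T_n$ and $d$, with $n\ge3$ or $d>0$. There are $c_1,c_2>0$ such that, for all sufficiently small $\delta$, the loop \eqref{switch}--\eqref{loop} is UGES for every $\kappa<c_1\delta$ and has a nonconstant periodic solution for some $\kappa<c_2\delta$.
\end{theorem}

\begin{remark}
By part (d), Theorem~\ref{thm:one} fails for every pair $(n,d)$ that it does not cover, and the factor $1/\delta$ in \eqref{crit} has the right order. By part (c), the equivalence in Theorem~\ref{thm:main} is not a consequence of exp-synergism alone, even for the controller \eqref{BATcontrol}.
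\end{remark}

\section{Application to Attitude Tracking on $SO(3)$}

Consider a rigid body $\dot R_b=R_b[\Omega]_\times$, $J\dot\Omega=[J\Omega]_\times\Omega+\tau$, and a smooth reference $\dot R_d=R_d[\Omega_d]_\times$. As in \citet{BAT}, set $R=R_bR_d^\top$, $\omega=R_d(\Omega-\Omega_d)$ and
\begin{equation}\label{torque}
\tau=-[J\Omega]_\times\Omega+J\big(\dot\Omega_d-[\Omega_d]_\times\Omega+R_d^\top u_c\big),
\end{equation}
which gives $\dot R=R[\omega]_\times$ and $\dot\omega=u_c$. For $n\ge1$, let $u_c=-k_cy_{n-1}-k_\omega\omega$, with $y_0,\dots,y_{n-1}$ as in \eqref{loop}. Only the switched term is delayed and filtered. The error system is \eqref{loop} with $T_n=1/k_\omega$ and $\kappa=k_c/k_\omega$, and $y_i$ is $\mathcal C^{i-1}$ in time for $i\ge1$. Theorem~\ref{thm:main} therefore yields the following.

\begin{corollary}
Let $\U$ and $\delta$ be as in Proposition~\ref{prop}(ii). The tracking error system under \eqref{torque} is UGES if and only if $k_c<8k_\omega\kappa_\star$, with constants that do not depend on the reference. If $n\ge2$, the torque is $\mathcal C^{n-2}$ in time. If $n=1$, the condition is the exact delay margin
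\[
d<\frac1{\nu_c}\arctan\frac{k_\omega}{\nu_c},\qquad\text{where }\ \nu_c\sqrt{\nu_c^2+k_\omega^2}=\frac{k_c}8 .
\]
\end{corollary}

\section{Conclusion}
With a suitable two-mode potential function, synergistic hybrid feedback on $SO(3)$ has globally the gain margin, the delay margin and the limiting decay rate of its linearization, for any cascade of first-order filters. For general exp-synergistic potential functions, we gave explicit conditions and identified the loops whose margin depends on the hysteresis gap. We have not computed $\rho_0$, $k_0$ or the overshoot constant $K$, and we do not claim that the constant $24$ is optimal. For the six-mode family outside the range of Theorem~\ref{thm:six}(b), the exact threshold is located only between the two bounds of part (a).

\appendix

\section{Proof of Lemma~\ref{lem:red}}\label{app:lemma}

\emph{Small states.} No jump is possible while $\alpha_2|R|_I^2<\delta$. Near $\zeta=0$ the mode is thus frozen. In the coordinates $R=\exp[\xi]_\times$, the loop is a $\mathcal C^1$ ordinary or retarded differential equation, whose state norm is equivalent to $\zeta$ by \eqref{expsyn}. We use two standard facts about such equations \citep[Ch.~VII]{Diekmann}. First, the solution maps are differentiable at an equilibrium, and their derivatives are the solution maps of the linearization. Second, the equilibrium is locally exponentially stable with every rate $\lambda\in(0,\lambda_0)$.

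By the first fact, a UGES estimate passes to the linearization, which proves (i). For (ii), fix $\lambda\in(0,\lambda_0)$. Whatever the initial function $x$, \eqref{loop} bounds $\zeta$ on $[0,d]$ by a constant times $\zeta(0)$. The second fact then gives $r_0>0$ and $K$ such that $\zeta(t)\le Ke^{-\lambda t}\zeta(0)$ whenever $\zeta(0)\le r_0$.

\emph{Bounded states.} The solutions with $\zeta(0)\le B$ are uniformly bounded. Let $S>d+1$ and $0<\varepsilon<\ell_0$. By the integral bound and the Cauchy--Schwarz inequality, there is an interval of length $2S$ on which $\int\|\omega\|\le\varepsilon$, and it ends before a time depending only on $B,S,\varepsilon$. By \eqref{dwell} it contains at most one jump, so it contains an interval $(t_0,t_0+S)$ without jumps. There, $\|x(t)-x(t_0)\|\le L\varepsilon$. The filters are stable, with nonnegative impulse responses of unit mass. Hence, on the last unit of time of this interval,
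\[
\|y_i(t)-x(t_0)\|\le L\varepsilon+o(1),\qquad 0\le i\le n,
\]
where $o(1)\to0$ as $S\to\infty$, uniformly over these solutions. Since $\kappa\int\|y_n\|\le\varepsilon$, it follows that $\|x(t_0)\|\le\varepsilon/\kappa+L\varepsilon+o(1)$. By \eqref{expsyn}, $\zeta(t_0+S)\le r_0$ for suitable $\varepsilon$ and $S$. Consequently,
\begin{equation}\label{semi}
\zeta(0)\le B\quad\Longrightarrow\quad\zeta(t)\le K_Be^{-\lambda t}\zeta(0).
\end{equation}

If $d=0$ and the integral is only known to be finite, the same argument shows that every solution converges. The sets $C$ and $D$ are closed, the flow map is continuous on $C$, and the jump map is outer semicontinuous and locally bounded. For such a hybrid system, a stable and globally attractive compact set attracts bounded sets uniformly \citep[Theorem~7.12]{GST}. So \eqref{semi} holds again.

\emph{Large states.} For $n\ge1$ let $T=\max_iT_i$. We claim that $\lambda_0\le1/T$. If $d=0$, the derivative of $sp(s)+\kappa h$ has a zero in $(-1/T,0)$ by Rolle's theorem. By the Gauss--Lucas theorem, the polynomial itself has a zero with $\mathrm{Re}\,s\ge-1/T$. If $d>0$, apply this argument to $sp(s)(1+sd/l)^l+\kappa h$ and let $l\to\infty$. The zeros obtained stay bounded, because $|1+sd/l|^l\ge(1-d/(lT))^l$ in that half-plane for large $l$. A limit point is a characteristic root, which proves the claim.

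Thus $\lambda<1/T_i$ for all $i$. Since $\|x(t)\|\le M$ for $t\ge0$, there is $K_0$ such that every solution satisfies
\[
\zeta(t)\le K_0e^{-\lambda t}\zeta(0)+K_0 .
\]
This is also clear for $n=0$. If $\zeta(0)>1$, put $t_1=\lambda^{-1}\log\zeta(0)$. Then $\zeta(t)\le2K_0e^{-\lambda t}\zeta(0)$ on $[0,t_1]$, and $\zeta(t_1)\le2K_0$. Applying \eqref{semi} from time $t_1$, with $B=2K_0$, gives $\zeta(t)\le2K_0K_Be^{-\lambda t}\zeta(0)$ for $t\ge t_1$. If $\zeta(0)\le1$, use \eqref{semi} directly. \qed

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

Since $h\le L_+$, it suffices to prove the integral bound of Lemma~\ref{lem:red}(ii). For $n=0$ take $W=\kappa\U$, and for $n=1$ take $W=\kappa\U+T_1\|\omega\|^2$. In both cases $\dot W=-2\|\omega\|^2$ during flows and $W$ decreases at jumps, which gives the bound.

For $n=2$, write the loop as \eqref{BATcontrol}. Then $\omega$ and $\dot\omega$ are continuous, and
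\begin{equation}\label{third}
\ddot\omega+a\dot\omega+b\omega+cx=0,\qquad a=k_\omega+k_s,\quad b=k_\omega k_s,\quad c=k_ck_s .
\end{equation}
The hypothesis is $cL_+<ab$. Consider
\begin{equation}\label{W}
W=\frac{ac}2\,\U+c\,x^\top\omega+\frac b2\|\omega\|^2+\frac12\|\dot\omega+a\omega\|^2 .
\end{equation}
During flows, \eqref{xX} and \eqref{third} give
\begin{align*}
\dot W&=ac\,x^\top\omega+c\,\omega^\top X\omega+c\,x^\top\dot\omega+b\,\omega^\top\dot\omega-(\dot\omega+a\omega)^\top(b\omega+cx)\\
&=c\,\omega^\top X\omega-ab\|\omega\|^2\le-(ab-cL_+)\|\omega\|^2 .
\end{align*}
Now let a jump from $q$ to $q^+$ occur at a time $t_1>0$. By \eqref{dwell}, it is preceded by an interval of flow. On that interval, the function $f(t)=\U(R(t),q)-\U(R(t),q^+)$ satisfies $f(t)\le\mu(R(t),q)\le\delta$, while $f(t_1)=\mu(R(t_1),q)\ge\delta$. Both $(R(t_1),q)$ and $(R(t_1),q^+)$ lie in $C$, so $f$ is differentiable at $t_1$, and
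\[
0\le\dot f(t_1)=2\big(x_R(R,q)-x_R(R,q^+)\big)^\top\omega .
\]
Hence neither of the first two terms in \eqref{W} increases at the jump, and the other two are continuous. Starting after a possible jump at time $0$, we obtain $(ab-cL_+)\int_0^t\|\omega\|^2\le W(0)-W(t)$. The right side is bounded in terms of $B$ when $\zeta(0)\le B$. \qed

\section{Proof of Theorem~\ref{thm:any}}\label{app:any}

By Theorem~\ref{thm:one} we may assume that $\kappa_\star<\infty$. Let $H(s)=e^{-sd}/p(s)$. It is the Laplace transform of a probability measure $g$ on $[0,\infty)$.

\begin{lemma}\label{lem:freq}
There is $m\ge1$ such that $\nu^2+\kappa_\star^2\big(m\,\mathrm{Re}\,H(\ii\nu)-|H(\ii\nu)|^2\big)\ge0$ for all real $\nu$.
\end{lemma}

\begin{proof}
First let $d=0$, so that $n\ge2$. Put
\[
Y(\nu)=\frac{\nu|p(\ii\nu)|}{\kappa_\star},\qquad m=\frac{2Y'(\nu_0)}{|p(\ii\nu_0)|\,\varphi'(\nu_0)}>0 .
\]
The inequality is equivalent to $F(\nu):=Y(\nu)^2-1+m\,\mathrm{Re}\,p(\ii\nu)\ge0$ for $\nu\ge0$. As $\mathrm{Re}\,p(\ii\nu)=|p(\ii\nu)|\cos\varphi(\nu)$, we have $F(\nu_0)=F'(\nu_0)=0$.

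Let $\nu\le\nu_0$. The function $Y^2$ is a polynomial in $\nu^2$ with nonnegative coefficients, hence convex in $\nu^2$. The function $\mathrm{Re}\,p(\ii\nu)$ is a polynomial in $\nu^2$ of degree $\lfloor n/2\rfloor$. Since $\varphi$ increases from $0$ to $n\pi/2$, it has $\lfloor n/2\rfloor$ positive zeros $\nu_0<\nu_1<\cdots$, and so equals $\prod_j(1-\nu^2/\nu_j^2)$. For $\nu\le\nu_0$, this is a product of nonnegative decreasing affine functions of $\nu^2$, hence convex in $\nu^2$. Therefore $F$ is convex in $\nu^2$ on $[0,\nu_0^2]$. It vanishes with its derivative at the right end, so $F\ge0$ there.

Let $\nu\ge\nu_0$. The function $\varphi$ is concave, $\log Y$ is convex in $\log\nu$, and $Y\ge Y(\nu_0)=1$. Hence
\begin{align*}
-m\,\mathrm{Re}\,p(\ii\nu)&=m|p(\ii\nu)|\sin(\varphi-\pi/2)\le m|p(\ii\nu)|\,\varphi'(\nu_0)(\nu-\nu_0)\\
&=2Y\nu_0Y'(\nu_0)\Big(1-\frac{\nu_0}\nu\Big)\le2Y\nu_0Y'(\nu_0)\log\frac\nu{\nu_0}\le2Y\log Y\le Y^2-1 .
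\end{align*}
This proves the inequality for $d=0$. For $d>0$, apply it to $p(s)(1+sd/l)^l$ and let $l\to\infty$. The modulus and the phase converge locally uniformly with their derivatives, so $\nu_0$, $\kappa_\star$ and $m$ converge, and the inequality passes to the limit. Finally, $\nu=0$ gives $m\ge1$.
\end{proof}

Define the quadratic form $\mathcal B(w)=m\langle w,g*w\rangle-\|g*w\|_2^2$. By Lemma~\ref{lem:freq} and Parseval's identity, every compactly supported Lipschitz function $w:\mathbb R\to\mathbb R^3$ satisfies
\begin{equation}\label{pars}
\|\dot w\|_2^2+\kappa_\star^2\,\mathcal B(w)\ge0 .
\end{equation}
Convolution with $g$ does not increase the $L^1$ and $L^\infty$ norms. By polarization,
\begin{equation}\label{pol}
|\mathcal B(w)-\mathcal B(v)|\le(m+1)\|w-v\|_1\|w+v\|_\infty .
\end{equation}

Take a solution with $\zeta(0)\le B$ and a time $t_f>0$. Let $N$ be the number of jumps in $(0,t_f]$, and let $\mathcal E=\int_0^{t_f}\|\omega\|^2$. Let $v=x$ on $[0,t_f]$ and $v=0$ elsewhere. Below, $O(1)$ denotes quantities bounded independently of $t_f$ and of the solution, for the given $B$.

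On $[0,t_f]$ we have $\omega=-\kappa(g*v+r)$, where the response $r$ to the initial data has $\|r\|_1+\|r\|_\infty=O(1)$. Since $\|g*v\|_\infty\le M$, this gives $\|g*v\|_2^2\ge\mathcal E/\kappa^2-O(1)$. Also, $\U$ is bounded and drops by at least $\delta$ at each jump, so \eqref{xX} gives $2\int_0^{t_f}x^\top\omega\ge\delta N-O(1)$. It follows that
\begin{equation}\label{Bv}
\mathcal B(v)\le-\frac{m\delta}{2\kappa}N-\frac{\mathcal E}{\kappa^2}+O(1).
\end{equation}

Divide $\mathbb R$ into cells of length $1/\kappa_\star$, with $v$ continuous at all endpoints. At most $N+2$ cells contain a discontinuity of $v$. On each of these, replace $v$ by the affine function with the same endpoint values, and call the result $w$. Then $w$ is Lipschitz and compactly supported, and $\|w\|_\infty\le M$. A modified cell contributes at most $4M^2\kappa_\star$ to $\|\dot w\|_2^2$ and at most $2M/\kappa_\star$ to $\|w-v\|_1$. The other cells contribute at most $L^2\mathcal E$ in total to $\|\dot w\|_2^2$. With \eqref{pol} and $m\ge1$, we get
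\[
\|\dot w\|_2^2+\kappa_\star^2\,\mathcal B(w)\le L^2\mathcal E+\kappa_\star^2\,\mathcal B(v)+12mM^2\kappa_\star(N+2).
\]
Combining this with \eqref{pars} and \eqref{Bv} yields
\[
\Big(\frac{\kappa_\star^2}{\kappa^2}-L^2\Big)\mathcal E+\frac{m\kappa_\star\delta}{2}\Big(\frac{\kappa_\star}\kappa-\frac{24M^2}\delta\Big)N\le O(1).
\]
Both coefficients are positive by \eqref{crit}. Hence $\mathcal E=O(1)$, and Lemma~\ref{lem:red}(ii) applies. \qed

\section{Proof of Proposition~\ref{prop}}\label{app:prop}

\emph{Synergism.} The function $\Phi$ is smooth and even in $Q$. It equals $z$ for $z\le z_0$, and $\Phi-z=O(\sigma)$ in $\mathcal C^2$. The function $z$ has no critical point in $0<z<1$. Thus, for small $\sigma$, we have $\Phi\ge z/2$, and $\Phi$ has no critical point in $0<z\le z_1$.

For $z>z_1$, $\Phi$ is a quadratic form restricted to $\mathbb S^3$. Its critical points are eigenvectors with eigenvalue $\Phi$:
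\[
(-1)^q\sigma\,\mathbf 1^\top\epsilon=\Phi\,\eta,\qquad (I+\sigma A)\epsilon+(-1)^q\sigma\eta\,\mathbf 1=\Phi\,\epsilon .
\]
If $\eta=0$, then $\epsilon$ is an eigenvector of $A$ orthogonal to $\mathbf 1$, which is impossible. So, at each such point,
\[
\Phi(R,q)-\Phi(R,3-q)=4(-1)^q\sigma\eta\,\mathbf 1^\top\epsilon=4\Phi(R,q)\,\eta^2>0 .
\]
The critical points other than $I$ form a compact set, and $\Psi'>0$. Hence the function $\mu$ associated with $\U_\infty$ has a positive lower bound on this set.

Write $\U_\rho=F_\rho(\U_\infty)$, with $F_\infty$ the identity. For finite $\rho$, $F_\rho'(r)=\rho/\sqrt{\rho^2+r}$. On the range of $\U_\infty$, this is at least $\min\{1,\rho\}/\sqrt{1+\max\U_\infty}$. So there is $\delta_0>0$ such that $\mu>\delta_0\min\{1,\rho\}$ at all critical points of $\U_\rho$ other than $I$. For $\delta$ as in (i), the only critical points in the compact set $C$ are therefore the points $(I,q)$. These are nondegenerate minima, with $X(I,q)=I/8$ by \eqref{quat}, and $\U_\rho>0$ elsewhere. This gives \eqref{expsyn} and $h=1/8$.

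\emph{The bound on $L_+$.} Along $t\mapsto R\exp(t[v]_\times)$ with $\|v\|=1$, we have $\ddot\eta=-\eta/4$ and $z=1-\eta^2$. Since $\beta(z)\ge\eta^2$,
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Psi(z)=\frac{\eta^2}{4\sqrt\beta}-\frac{\beta-(1-\chi)\eta^2}{\beta^{3/2}}\,\dot\eta^2\le\frac{|\eta|}4 .
\]
Thus $\ddot\U_\infty\le1/4$ for $z\le z_0$. For $z\ge z_0$ and small $\sigma$, $\ddot\U_\infty\le\sqrt{1-z_0}/4+O(\sigma)<1/4$. As $F_\rho$ is concave with $0<F_\rho'\le1$, also $\ddot\U_\rho\le1/4$ everywhere. Hence $L_+=1/8$.

\emph{Part (ii).} For $z\le z_0$, take $\eta>0$. By \eqref{quat} and \eqref{xX},
\[
x_R=\frac{F_\rho'(V)}4\,\epsilon,\qquad X=\frac{F_\rho'(V)}8\Big(\eta I+[\epsilon]_\times-\frac{\epsilon\epsilon^\top}{2(\rho^2+V)}\Big).
\]
The matrix in parentheses acts as a rotation on $\epsilon^\perp$. Since $\|\epsilon\|^2\le2V$, it multiplies $\epsilon$ by a number in $[\eta-1,\eta]$. Hence $\|X\|\le1/8$ and $\|x_R\|\le\rho$ in this region. For $z\ge z_0$, $\U_\infty$ is bounded away from zero, so $F_\rho'(\U_\infty)$ and $F_\rho''(\U_\infty)$ are $O(\rho)$, and so are $x_R$ and $X$. For small $\rho$ we conclude that $L=1/8$ and $24M^2/(\delta_0\rho)=O(\rho)\le1/8$. \qed

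\section{Proof of Theorem~\ref{thm:six}}\label{app:six}

\subsection*{Part (a)}
Necessity is Lemma~\ref{lem:red}(i). For sufficiency, consider $t\mapsto R\exp(2t[v]_\times)$ with $\|v\|=1$. Its quaternion $Q$ runs along a great circle at unit speed, so $|\dot z|\le1$ and $|\ddot z|\le2$. For $\alpha=\arcsin(kz)$, this gives $|\dot\alpha|\le\bar k$ and $|\ddot\alpha|\le2\bar k+\bar k^3$. Now $\eta_q$ is the scalar part of the quaternion product of $Q$ and $(\cos\alpha,u_q\sin\alpha)$, and $\bar k<1$. Hence, on $C$,
\[
8v^\top Xv=\ddot\U\le|\ddot\eta_q|\le(1+|\dot\alpha|)^2+|\ddot\alpha|\le1+6\bar k ,
\]
and Theorem~\ref{thm:one} applies.

\subsection*{Part (b)}
Rescale time, and $\omega$ with it, so that $k_\omega k_s=1$. With $\bar x=8x$ and $\bar X=8X$, equation \eqref{third} becomes
\begin{equation}\label{scaled}
\ddot\omega+a\dot\omega+\omega+\gamma a\bar x=0,\qquad a\ge2,\qquad \gamma=\frac{k_c}{8k_\omega(k_\omega+k_s)} .
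\end{equation}
The rescaling does not change $\gamma$, and \eqref{RH} means $\gamma<1$. By part (a) we may assume that $1/2\le\gamma<1$. By Lemma~\ref{lem:red}(ii), it suffices to show that $\omega\in L^2$ for each solution. Below, $K\ge1$ denotes absolute constants, and $k$ is smaller than an absolute constant.

Put $w=\omega+\dot\omega/a$. The function \eqref{W}, divided by $a^2$, is
\[
W=\gamma\Big(4\U-\frac\gamma2\|\bar x\|^2\Big)+\frac12\Big\|\gamma\bar x+\frac\omega a\Big\|^2+\frac12\|w\|^2 .
\]
By Appendix~\ref{app:one}, it does not increase at jumps after time $0$, and $a\dot W=\gamma\omega^\top\bar X\omega-\|\omega\|^2$ during flows. We have $\eta_q=\eta+O(k)$ in $\mathcal C^2(\mathbb S^3)$. On $C$, this gives $\U=1-|\eta|+O(k)$, $\|\bar x\|^2=4z+O(k)$ and $\omega^\top\bar X\omega\le(|\eta|+Kk)\|\omega\|^2$. Since $1-|\eta|\ge z/2$ and $4(1-|\eta|)-2z=2(1-|\eta|)^2$, we obtain
\begin{equation}\label{Wb}
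a\dot W\le\Big(Kk-\frac z4\Big)\|\omega\|^2,\qquad W\ge\frac{z^2}4+\frac{\|w\|^2}2-Kk .
\end{equation}

Factor $s^2+as+1=(s+a_+)(s+a_-)$, where $a_+\ge a/2$ and $a_-\ge1/a$. The signal $v=\dot\omega+a_-\omega$ satisfies $\dot v=-a_+v-\gamma a\bar x$. So eventually $\|v\|\le K$, and then eventually $a_-\|\omega\|\le K$. Since $\dot w=-\omega/a-\gamma\bar x$, we have
\begin{equation}\label{acc}
\|\dot\omega\|\le K,\qquad\|\dot w\|\le K\qquad\text{for all large }t .
\end{equation}

\emph{Step 1: either $\omega\in L^2$, or eventually $|R|_I\le0.4$ and $\|\omega\|\le1$.}
Fix $r\in(0,1)$ and consider the intervals $\mathcal I=[j,j+1]$ for large integers $j$. Let $\bar\omega=\max_{\mathcal I}\|\omega\|$. Call $\mathcal I$ \emph{small} if $\bar\omega<r$ and $|R|_I<2r$ throughout $\mathcal I$. We claim that every other interval satisfies
\begin{equation}\label{window}
\int_{\mathcal I}z\|\omega\|^2\ge c_r\int_{\mathcal I}\|\omega\|^2,
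\end{equation}
with $c_r>0$ depending only on $r$.

If $\bar\omega<r$ and $\mathcal I$ is not small, then $|R|_I\ge r$ on $\mathcal I$, and \eqref{window} is clear. If $\bar\omega\ge r$, then by \eqref{acc} there is a subinterval $\mathcal I'$ of length $r/(2K)$ on which $\omega$ stays within $\bar\omega/2$ of a fixed vector of norm $\bar\omega$. Let $\phi$ be the tent function of height one on $\mathcal I'$. Integrating $\phi\dot R$ by parts gives
\[
\int\phi[\omega]_\times=-\int(R-I)\big(\dot\phi I+\phi[\omega]_\times\big),\qquad\text{so}\qquad
\frac{\bar\omega}2\int\phi\le2\big(\|\dot\phi\|_\infty+\bar\omega\big)\int_{\mathcal I'}|R|_I .
\]
As $\bar\omega\ge r$, this bounds $\int_{\mathcal I'}|R|_I$, and hence $\int_{\mathcal I'}z$, from below in terms of $r$. Since $\|\omega\|\ge\bar\omega/2$ on $\mathcal I'$, \eqref{window} follows.

Let $Kk\le c_r/8$. By \eqref{Wb} and \eqref{window}, $aW$ decreases by at least $(c_r/8)\int_{\mathcal I}\|\omega\|^2$ over each interval that is not small. If there are only finitely many small intervals, then $\omega\in L^2$.

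Suppose that there are infinitely many. In a small interval, the integral of $w$ over any subinterval of length $\sqrt r$ has norm at most $2r$. By \eqref{acc}, $\|w\|\le K\sqrt r$ there, and so $W\le Kr$. It follows that $W(j)\le Kr$ for all large integers $j$. Between consecutive integers, $W$ increases by at most $Kk\bar\omega^2$. Moreover, $\dot\omega=a(w-\omega)$ and \eqref{Wb} give
\[
\limsup\|\omega\|^2\le\limsup\|w\|^2\le2\limsup W+Kk .
\]
For small $k$ we conclude that $\limsup W\le K(r+k)$, and then $\limsup(z^2+\|\omega\|^2)\le K(r+k)$. Choosing first $r$ and then $k_0$ small completes Step~1.

\emph{Step 2: the second alternative also gives $\omega\in L^2$.}
By \eqref{six}, $\mu\le2k|R|_I^3$, whereas $\delta\ge\bar\delta/2\ge k/6$. So there are no jumps once $|R|_I\le0.4$. In this region take $\eta>0$. Then $\U=V+k\Pi$, where $\Pi=O(|R|_I^3)$ is bounded in $\mathcal C^4$ uniformly in $k$. Writing $R=\exp[\xi]_\times$, Taylor's formula gives $\bar x=\xi+O(z)$, $\|\bar X-I\|\le K\sqrt z$ and
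\[
\omega^\top\bar X\omega=\eta\|\omega\|^2+k\,\mathcal T(\bar x,\omega,\omega)+O(kz\|\omega\|^2).
\]
Here $\mathcal T$ is four times the third derivative of $\Pi$ at $I$. It is a bounded trilinear form, and it is symmetric because the lower derivatives of $\Pi$ vanish at $I$. With $E=(1-\gamma+z)\|\omega\|^2$, we get
\begin{equation}\label{Wloc}
a\dot W\le-\tfrac18E+k\gamma\,\mathcal T(\bar x,\omega,\omega).
\end{equation}

Write $f\lesssim E$ if the integral of $f$, from a fixed large time to $t$, is at most $K$ times that of $E$ plus a constant independent of $t$. The signal $e=\dot\omega+\gamma\bar x$ satisfies $\dot e=-ae+(\gamma\bar X-I)\omega$. Since $a\ge2$ and $\|(\gamma\bar X-I)\omega\|^2\le KE$, we have $\|e\|^2\lesssim E$. Next, using $\|\omega\|\le1$,
\[
\ddt\big(\|\omega\|^2\bar x^\top\omega\big)\ge\tfrac12\|\omega\|^4-3\|\omega\|^2\|\bar x\|\big(\|e\|+\|\bar x\|\big)\ge\tfrac12\|\omega\|^4-K\big(E+\|e\|^2\big),
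\]
so $\|\omega\|^4\lesssim E$. Finally,
\[
\gamma\,\mathcal T(\bar x,\omega,\omega)=\mathcal T(e,\omega,\omega)-\frac13\ddt\mathcal T(\omega,\omega,\omega)\lesssim E .
\]
Integrating \eqref{Wloc} shows that $(\frac18-Kk)\int E$ is bounded. For small $k$ we get $\int E<\infty$, and $\omega\in L^2$ because $\gamma<1$.

\subsection*{Part (c)}
We look for a coning solution of \eqref{scaled} in a fixed mode, with $u=u_q$. Near $I$, with $\eta>0$, equations \eqref{quat} and \eqref{six} give
\[
\frac{\bar x}2=f\epsilon+kz(\eta u+u\times\epsilon),\qquad f=\sqrt{1-k^2z^2}+\frac{2k^2z\eta^2}{\sqrt{1-k^2z^2}}+2k\eta\,u^\top\epsilon .
\]
Identify $u^\perp$ with $\mathbb C$ so that $[u]_\times$ is multiplication by $\ii$. Let $\epsilon=\epsilon_1u+\epsilon_\perp$, where $\epsilon_\perp=\sqrt\varrho\,e^{\ii\nu t}$ and $\epsilon_1,\varrho,\nu$ are constants. Then $z=\varrho+\epsilon_1^2$, $\eta$ and $f$ are constant, and by \eqref{quat}
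\[
\frac\omega2=-\nu\varrho\,u+\nu(\epsilon_1+\ii\eta)\epsilon_\perp .
\]
Thus \eqref{scaled} is equivalent to
\[
\gamma a(f\epsilon_1+kz\eta)=\nu\varrho,\qquad (1-\nu^2+\ii a\nu)\,\nu(\epsilon_1+\ii\eta)+\gamma a(f+\ii kz)=0 .
\]
These are three smooth real equations, satisfied at $(\varrho,\epsilon_1,\nu,\gamma)=(0,0,1,1)$. To first order, $\eta=1-\varrho/2$ and $f=1+2k(\epsilon_1+k\varrho)$, so the linearized equations are
\[
a(\epsilon_1+k\varrho)=\varrho,\qquad \nu^2-1=a(\epsilon_1+k\varrho),\qquad \gamma-1=\nu^2-1-\frac\varrho2-2k(\epsilon_1+k\varrho).
\]
This system is triangular and invertible in $(\epsilon_1,\nu^2,\gamma)$. By the implicit function theorem, for each small $\varrho>0$ there is a solution with
\[
\gamma=1+\Big(\frac12-\frac{2k}a\Big)\varrho+O(\varrho^2).
\]
Take $k_s=k_\omega$, so that $a=2$. If $k>1/2$ and $\varrho$ is small, then $\gamma<1$, and this periodic solution lies in $C\setminus D$.

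\subsection*{Part (d)}
Since $\eta_q$ is smooth on $\mathbb S^3$, the constants $L$ and $M$ are bounded independently of $\delta$. The first assertion thus follows from Theorem~\ref{thm:any}. For the second, we construct a solution that switches back and forth near a half-turn.

\emph{Reduction to one axis.} Let $u=u_1$ and $R=\mathcal R(\pi+\theta,u)$, with $\theta$ small. In the two modes $u_q=\pm u$, \eqref{six} gives
\[
\U_\pm=1-\sin(\alpha\pm\theta/2),\qquad \alpha=\arcsin\big(k\cos^2(\theta/2)\big).
\]
In the other four modes $\U=1-O(|\theta|)$, so these are not minimizers. The difference $G(\theta)=\U_--\U_+=2\cos\alpha\sin(\theta/2)$ is odd, with $G'(0)>0$. The two potential functions are invariant under conjugation by rotations about $u$, so $x_R$ is parallel to $u$. Thus $x_R=\mp f(\pm\theta)u$ in mode $\pm$, where now $f=-\frac12\,\mathrm d\U_+/\mathrm d\theta$ is smooth and $f(0)>0$.

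Call a signal $v$ antiperiodic if $v(t+P)=-v(t)$. Let $\varsigma$ be the antiperiodic square wave equal to $1$ on $[0,P)$. For bounded antiperiodic $v$, let $\mathcal Gv$ be the antiperiodic primitive of $g*v$, with $g$ as in Appendix~\ref{app:any}. A small antiperiodic $\theta$ gives a periodic solution of \eqref{switch}--\eqref{loop}, with mode signal $\varsigma$ and $\delta=G(\theta(0))$, provided that
\begin{equation}\label{fix}
\theta=\kappa\,\mathcal G\big(\varsigma f(\varsigma\theta)\big),\qquad \theta(0)>0,\qquad \theta(t)>\theta(P)\ \text{ on }[0,P).
\end{equation}

\emph{Choice of $P$.} We claim that, for some $P$ and $c>0$, the function $\theta_0=\mathcal G\varsigma$ satisfies
\begin{equation}\label{shape}
\theta_0(0)>0,\qquad \theta_0(t)-\theta_0(P)\ge c(P-t)\quad\text{on }[0,P].
\end{equation}
Let $v_0(t)=\varsigma(t-d)$, and let $v_i$ be the antiperiodic solution of $T_i\dot v_i=v_{i-1}-v_i$, so that $\dot\theta_0=v_n$. Put $t_0=d$. If $v_{i-1}>0$ on $(t_{i-1},t_{i-1}+P)$, then $e^{t/T_i}v_i$ is strictly increasing there. By antiperiodicity, $v_i$ has exactly one zero $t_i$ in this interval, and $v_i>0$ on $(t_i,t_i+P)$. This defines $t_1,\dots,t_n$, which depend continuously on $P$.

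As $P\to\infty$, $v_i(Pt)\to1$ for each $t\in(0,1)$, so $t_i/P\to0$ by induction. As $P\to0$ with $d>0$, we have $t_n/P\ge d/P\to\infty$. As $P\to0$ with $d=0$, the function $P^{-i}v_i(Pt)$ converges uniformly to a positive multiple of the $i$th antiperiodic primitive of the unit square wave. By symmetry, each integration shifts the sign change by $1/2$, so $t_n/P\to n/2>1$.

The set $\{P:t_n>P\}$ is therefore nonempty and bounded. At its supremum $t_n=P$, so $\theta_0$ increases on $(-P,0)$, and $\theta_0(0)>0$. Choose $P$ in the set so close to the supremum that $\theta_0(0)>0$ and $P<t_n<2P$. Then $\theta_0$ increases on $[0,t_n-P]$ and strictly decreases on $[t_n-P,P]$, with slope bounded away from zero near $P$. Since $\theta_0(P)=-\theta_0(0)$, this proves \eqref{shape}.

\emph{The periodic solution.} The operator $\mathcal G$ is bounded from $L^\infty$ to the Lipschitz functions. For small $\kappa$, the contraction principle gives a solution of the equation in \eqref{fix}. It depends continuously on $\kappa$, and $\theta=\kappa f(0)\theta_0+O(\kappa^2)$ in the Lipschitz norm. By \eqref{shape}, the two inequalities in \eqref{fix} hold. The corresponding gap $\delta=G(\theta(0))$ is continuous in $\kappa$ and asymptotic to a positive multiple of $\kappa$. Hence every sufficiently small $\delta$ is attained at some $\kappa<c_2\delta$. \qed

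\end{document}
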